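# The Riccati cell problem for periodic boundary layers: uniqueness and sharp regularity in the normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moskow showed that the Dirichlet-to-Neumann operator of a periodic half-space problem solves a Riccati equation on the period cell. We prove that it is the only nonnegative solution, for every normal, and that it depends on the normal in a Lipschitz way. We also identify its singular part up to a uniform quadratic error. It follows that the homogenized Dirichlet data of elliptic systems are Lipschitz, which is the endpoint of the $W^{1,p}$ theorem of Shen and Zhuge, and that their gradient has bounded variation. For symmetric scalar equations the corrector tail is semiconvex. We compute its kink at each rational normal and show that all these kinks can occur at once.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $m\ge1$. Let $A_{ij}$, $1\le i,j\le d$, be smooth real $m\times m$ matrix functions on $\mathbb T^d$ such that, for some $\lambda>0$,
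$$\zeta_i\cdot A_{ij}\zeta_j\ge\lambda|\zeta|^2\qquad(\zeta_1,\dots,\zeta_d\in\mathbb R^m).$$
Repeated indices are summed, and no symmetry is assumed. Put $\mathcal S=C^\infty(\mathbb T^d;\mathbb C^m)$ and $\langle f,g\rangle=\int_{\mathbb T^d}\bar f\cdot g$. Let $\|\cdot\|_r$ be the norm of $H^r(\mathbb T^d)$.

For $n\in\mathbb R^d\setminus\{0\}$ and $(t,\theta)\in Q=(0,\infty)\times\mathbb T^d$, put
$$D=\nabla_\theta-n\,\partial_t,\qquad \mathcal L=-D_iA_{ij}D_j .$$
For $f\in\mathcal S$, let $\Psi_f=\Psi_f^n$ solve $\mathcal L\Psi_f=0$, $\Psi_f(0)=f$, $D\Psi_f\in L^2(Q)$. This is the lifted problem of Gérard-Varet and Masmoudi [GM1, GM2], in the coordinates of [M]. Its Dirichlet-to-Neumann operator is
$$N_nf=n_iA_{ij}D_j\Psi_f\big|_{t=0}.$$
It is positively homogeneous of degree one in $n$.

For $|n|=1$, the function $y\mapsto\Psi_f(s-y\cdot n,y)$ is the bounded solution of $\nabla\cdot A\nabla\psi=0$ in $\{y\cdot n<s\}$ with boundary values $f$. Its limit as $y\cdot n\to-\infty$ is the *boundary layer tail* $\mu_n(f;s)$. The tail is periodic in the phase $s$ if $n$ is rational, meaning $n\in\mathbb R\mathbb Z^d$ [MV]. Otherwise it is independent of $s$ [P]. We write $\mu_n(f)$ for its mean over $s$. On a smooth uniformly convex domain, Dirichlet data $f(x,x/\varepsilon)$ homogenize to $\mu_{n(x)}(f(x,\cdot))$ [GM2].

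The correctors $\chi_j$ are the mean-zero matrix solutions of $\partial_i(A_{ij}+A_{il}\partial_l\chi_j)=0$. The homogenized coefficient is $\hat A_{ij}=\int(A_{ij}+A_{il}\partial_l\chi_j)$. A hat marks objects built from $\hat A$, and a tilde marks objects built from the adjoint coefficient $\tilde A_{ij}=A_{ji}^T$. Put $\chi_n=n_j\chi_j$. For $m=1$, the *corrector tail* is
$$\beta(n;s)=\mu_n(-\chi_n;s),\qquad \beta(n)=\mu_n(-\chi_n).$$
This is the function $d(n)$ of [M], where the correctors have the opposite sign.

Finally, put
$$a=a_n=n_in_jA_{ij},\quad B=n_iA_{ij}\partial_j,\quad B^\sharp=-\partial_i(A_{ij}n_j\,\cdot),\quad L=-\partial_iA_{ij}\partial_j .$$
The *Riccati cell problem* for a linear map $X:\mathcal S\to\mathcal S$ is
$$(X-B^\sharp)\,a^{-1}(X-B)=L. \tag{R}$$
We write $K_X=a^{-1}(X-B)$, and call $X$ *accretive* if $\operatorname{Re}\langle f,Xf\rangle\ge0$ for all $f\in\mathcal S$. If $m=1$, $A_{ij}=a\delta_{ij}$ and $|n|=1$, then (R) is Moskow's equation
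$$Xa^{-1}X+[\partial_n,X]=-\nabla^\perp\!\cdot a\nabla^\perp,\qquad \nabla^\perp=\nabla-n\partial_n .$$

### 1.2 Previous results

**The cell problem.** For scalar isotropic coefficients, Moskow [M, §3] proved that $N_n$ is *a* symmetric nonnegative solution of (R). She also showed that the density representing the tail solves $N_n(\rho/a)+\partial_n\rho=0$. She proved uniqueness of the normalized density under a convergence hypothesis, which holds for Diophantine normals and fails for rational ones.

That paper leaves open whether (R) and nonnegativity determine $N_n$. It also leaves open the function spaces, uniqueness of the density at rational normals, and the extension to systems. Uniqueness is known for related Riccati equations in wave propagation [JLF, AFJ], among propagation operators of spectral radius less than one. No such spectral gap is available here.

**Dependence on the normal.** After work in [GM2, AKMP], the best result I know is that of Shen and Zhuge [SZ]:
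$$n\mapsto\mu_n(f)\ \text{ belongs to }W^{1,p}(\mathbb S^{d-1})\text{ for every }p<\infty .$$
Their bound on difference quotients is $C_\sigma\varkappa^{-\sigma}$ for any $\sigma\in(0,1)$, where $\varkappa$ is a Diophantine constant of the normal. Feldman and Zhang [FZ] proved Hölder continuity by another method, and identified the limit at a rational normal as the phase average. Kinks of $\beta$ were observed numerically in [M].

### 1.3 New results

None of the following statements has a Diophantine hypothesis.

**Theorem 1 (existence and uniqueness).** Let $|n|=1$.

(a) $N_n$ is an accretive solution of (R). It is bounded from $H^{r+1}$ to $H^r$ for every real $r$, uniformly in $n$. For every $z>0$, $z+K_{N_n}$ maps $\mathcal S$ onto $\mathcal S$.

(b) If $m=1$, then $N_n$ is the only accretive linear map $X:\mathcal S\to\mathcal S$ solving (R). If $m>1$, it is the only one for which $z+K_X$ is onto for some $z>0$.

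(c) Exactly one $m\times m$ matrix distribution $\rho_n$ on $\mathbb T^d$ satisfies $\int\rho_n=\mathrm{Id}$ and $\int\rho_n^TK_{N_n}f=0$ for all $f\in\mathcal S$. It is smooth, and $\mu_n(f)=\int\rho_n^Tf$.

Part (a) is a routine extension of [GM1, M]. The uniqueness statements are the new content.

**Theorem 2 (dependence on the normal).** The following hold uniformly for $\frac12\le|n|\le2$ and $|h|\le\frac14$.

(a) For every $r$ there is $r'$ such that $\|(N_{n+h}-N_n)f\|_r\le C_r|h|\,\|f\|_{r'}$.

(b) There are linear maps $\Gamma_n,\tilde\Gamma_n:\mathcal S\to\mathcal S$ and a $\mathbb C^d$-valued sesquilinear form $\ell_n$ on $\mathcal S$, all continuous with bounds independent of $n$, such that for some $r$
$$\langle g,(N_{n+h}-N_n)f\rangle=\langle\tilde\Gamma_ng,(\hat N_{n+h}-\hat N_n)\Gamma_nf\rangle+h\cdot\ell_n(g,f)+O\big(|h|^2\|f\|_r\|g\|_r\big). \tag{1}$$

The operator $\hat N_n$ is a Fourier multiplier, so the singularities in $n$ can be read off from (1).

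**Theorem 3 (sharp regularity of the tail).**

(a) The map $n\mapsto\rho_n$ is Lipschitz from $\mathbb S^{d-1}$ to $C^r(\mathbb T^d)$ for every $r$. In particular,
$$|\mu_n(f)-\mu_{n'}(f)|\le C|n-n'|\,\|f\|_{L^1(\mathbb T^d)} .$$
Thus the homogenized Dirichlet data of any smooth $f(x,y)$ are Lipschitz.

(b) For $f\in\mathcal S$, the map $n\mapsto\mu_n(f)$ is differentiable at every irrational normal and has one-sided directional derivatives at every rational normal. Its gradient has bounded variation. If $d\ge3$, the map belongs to $W^{2,p}(\mathbb S^{d-1})$ for $1\le p<d-1$.

(c) Let $m=1$ and let $A$ be symmetric. Then $\beta$ is semiconvex: $\beta''\ge-C$ as a distribution along every great circle. At a rational unit normal $n$, write
$$\beta(n;s)=\sum_{k\in\mathbb Z^d\cap\mathbb Rn}\beta_k\,e^{2\pi i(k\cdot n)s}.$$
Then for some $p\in\mathbb R^d$, as $h\to0$ with $|n+h|=1$,
$$\beta(n+h)=\beta(n)+p\cdot h+\frac{2\pi\,\gamma(n,h)}{n\cdot\hat An}\sum_k|k|\,|\beta_k|^2+o(|h|), \tag{2}$$
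where
$$\gamma(n,h)=\big[(n\cdot\hat An)(h\cdot\hat Ah)-(n\cdot\hat Ah)^2\big]^{1/2}.$$
So $\beta$ is differentiable at $n$ if and only if $\beta(n;s)$ is independent of $s$. If it is not differentiable at $n$, then $\beta\notin W^{2,d-1}$ in any neighbourhood of $n$.

(d) Let $\varphi\in C^\infty(\mathbb T^d;[-1,1])$ have no vanishing Fourier coefficient, and let $A_{ij}=(1+\epsilon\varphi)\delta_{ij}$. For all but countably many $\epsilon\in(-1,1)$, $\beta$ is nondifferentiable at every rational normal.

Since $\beta(n)=-n_j\mu_n(\chi_j)$, parts (c) and (d) show that Lipschitz cannot be replaced by $C^1$ in (a), and that the exponent $d-1$ in (b) is sharp.

The main difficulty is the following. Differentiating the energy in $n$ produces the integral $\int_0^\infty\langle\partial_t\tilde\Psi_g,AD\Psi_f\rangle\,dt$. The known uniform bound $|D\Psi_f|\le C/(1+t)$ [SZ] just fails to make it converge. We show in §3 that $\Psi_f$ is a two-scale expansion plus a remainder that is integrable in $t$, uniformly in $n$. In §5 we vary the normal in the expansion and keep the remainder fixed.

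## 2. Preliminaries

All constants are uniform for $\frac14\le|n|\le4$. We fix a smooth function $\eta$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$.

### 2.1 Energy estimates

Let $\mathcal V=\{u\in L^2_{\rm loc}(\overline Q):Du\in L^2(Q)\}$. The vector field $n\cdot D$ is transversal to $\{t=0\}$, so each $u\in\mathcal V$ has a trace $u(0)$. On $\mathcal V_0=\{u\in\mathcal V:u(0)=0\}$, Hardy's inequality along this field gives $\|u/t\|_{L^2}\le C\|Du\|_{L^2}$. By cutting off and mollifying, $C_c^\infty(Q)$ is dense in $\mathcal V_0$.

The next lemma is essentially due to [GM1].

**Lemma 4.** Let $f\in\mathcal S$, and let $F$ and $(1+t)G$ belong to every $H^r(Q)$. Then the problem $\mathcal Lu=D\cdot F+G$, $u(0)=f$, has a unique solution in $\mathcal V$. It is smooth, and for integers $r\ge0$,
$$\|Du\|_{H^r(Q)}\le C_r\big(\|f\|_{r+1/2}+\|F\|_{H^r(Q)}+\|(1+t)G\|_{H^r(Q)}\big).$$

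*Proof.* After subtracting an extension of $f$ supported in $t\le1$, we may take $f=0$. Lax–Milgram and Hardy's inequality give existence, uniqueness and the case $r=0$.

Translations in $\theta$ commute with $D$ and preserve $\mathcal V_0$. Hence difference quotients bound all $\theta$-derivatives of $p=Du$. The identity $D_ip_j=D_jp_i$ and the equation read
$$n_i\partial_tp_j-n_j\partial_tp_i=\partial_ip_j-\partial_jp_i,\qquad n_iA_{ij}\partial_tp_j=\partial_i(A_{ij}p_j)+D\cdot F+G .$$
The first determines the part of $\partial_tp$ orthogonal to $n$. The second then determines the rest, because $a$ is invertible. Induction on the number of $t$-derivatives gives the estimate. Integrating $n\cdot Du$ from $t=0$ shows that $u$ is smooth. ∎

Put $\mathcal E_n(\phi,u)=\int_0^\infty\langle D_i\phi,A_{ij}D_ju\rangle\,dt$. Green's formula and density give
$$\mathcal E_n(\phi,\Psi_f)=\langle\phi(0),N_nf\rangle\qquad(\phi\in\mathcal V,\ \phi(0)\in\mathcal S). \tag{3}$$
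Taking $\phi=\Psi_f$ shows that $N_n$ is accretive. Taking $\phi=\tilde\Psi_g$ and using (3) for $\tilde A$ gives $\langle g,N_nf\rangle=\langle\tilde N_ng,f\rangle$.

### 2.2 Norms in the depth variable

Let $U_0=\{|t|<1\}$ and $U_j=\{2^{j-1}\le|t|<2^j\}$ for $j\ge1$. We use Beurling's norm [Be], on the line or the half-line:
$$\|y\|_{\mathcal B}=\sum_{j\ge0}2^{j/2}\|y\|_{L^2(U_j)} .$$
It satisfies
$$\|y\|_{L^1}+\|y\|_{L^2}\le C\|y\|_{\mathcal B}\le C\|(1+|t|)y\|_{L^2},\qquad \|\psi*y\|_{\mathcal B}\le C\|\psi\|_{\mathcal B}\|y\|_{\mathcal B}. \tag{4}$$
The first two inequalities follow from Cauchy–Schwarz. For the third, let $\psi_i$ and $y_j$ be the restrictions to $U_i$ and $U_j$, with $i\le j$, say. Their convolution is supported in $|t|\le2^{j+1}$. Its $\mathcal B$ norm is therefore at most
$$C2^{j/2}\|\psi_i\|_{L^1}\|y_j\|_{L^2}\le C2^{i/2}\|\psi_i\|_{L^2}\,2^{j/2}\|y_j\|_{L^2}.$$

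Summing a dyadic series also gives, for fixed $\kappa>0$ and all $x\ge0$,
$$\|xe^{-\kappa x|t|}\|_{\mathcal B}+\|(1+|t|)x^2e^{-\kappa x|t|}\|_{\mathcal B}\le C(1+x)^2. \tag{5}$$
The bound stays finite as $x\to0$, and this is why small divisors cause no loss below.

**Notation.** Let $Y$ be one of $L^1,L^2,L^\infty,\mathcal B$, for functions of $t$ with values in $L^2(\mathbb T^d)$. Let $u$ depend linearly on a datum $f\in\mathcal S$. We write $u\in[Y]$ if for every multi-index $\alpha$ there are $C$ and $r$ with
$$\|\partial_{t,\theta}^\alpha u\|_Y\le C\|f\|_r .$$
Here $C$ and $r$ must not depend on $f$, on $n$, or on the parameters $h,\tau$ used below. We write $u\in|h|[Y]$ if the right side carries an extra factor $|h|$.

We have $[\mathcal B]\subset[L^1]\cap[L^2]$, and both $[L^1]$ and $[L^2]$ lie in $[L^\infty]$. Membership can be checked one Fourier mode $k$ at a time, and factors polynomial in $|k|$ are harmless.

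### 2.3 Constant coefficients

We use two classical facts [Sh]: $\hat A$ is elliptic in the same sense as $A$, and homogenization commutes with taking adjoints.

For $\xi\in\mathbb R^d$ write $\xi=\omega n+q$ with $q\perp n$. If $q\ne0$, the system
$$(iq_j-n_j\partial_t)\hat A_{jl}(iq_l-n_l\partial_t)y=0$$
has no imaginary characteristic root. By Lax–Milgram it has exactly one decaying solution on $t>0$ for each value $y(0)$. Its stable subspace is therefore a graph $y'=-\Lambda(n,q)y$.

The matrix $\Lambda$ is smooth for $q\neq0$ and positively homogeneous of degree one in $q$. Put $\Lambda(n,0)=0$. By compactness, $|\Lambda|\le C|q|$ and $|e^{-t\Lambda}|\le Ce^{-2\kappa|q|t}$ for some $\kappa>0$. For $c\in\mathcal S$ with Fourier coefficients $c_k$,
$$\hat\Psi_c^n=\sum_{k\in\mathbb Z^d}e^{i\xi\cdot\theta+i\omega t}\,e^{-t\Lambda(n,q)}c_k,\qquad \xi=2\pi k. \tag{6}$$
On each term, $D_l$ acts as the matrix $iq_l+n_l\Lambda$, which is $O(|q|)$. The symbol of $\hat N_n$ is
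$$\hat N_n(\xi)=n_j\hat A_{jl}(iq_l+n_l\Lambda).$$
It depends on $\xi$ only modulo $\mathbb Rn$.

Now fix $\xi$ and let $n_\tau=n+\tau h$ for $0\le\tau\le1$. Then $\omega$, $q$, $\Lambda$ and $\hat N_{n_\tau}(\xi)$ are Lipschitz in $\tau$, with constant $C|\xi||h|$. They are smooth in $\tau$ except at one point at most.

Write $D^\tau=\nabla_\theta-n_\tau\partial_t$ and $v_\tau=\hat\Psi_c^{n_\tau}$. With $c$ as the datum, we have
$$v_\tau\in[L^\infty],\qquad D^\tau v_\tau\in[\mathcal B],\qquad (1+t)(D^\tau)^2v_\tau\in[\mathcal B], \tag{7}$$
$$\frac{\partial_\tau v_\tau}{1+t}\in|h|[L^\infty],\qquad \partial_\tau(D^\tau v_\tau)\in|h|[L^\infty],\qquad \partial_\tau\big((D^\tau)^2v_\tau\big)\in|h|[\mathcal B]. \tag{8}$$
Here $(D^\tau)^2$ stands for any product $D_j^\tau D_l^\tau$.

Indeed, (7) follows from (5) and (6). For (8), Duhamel's formula gives
$$|\partial_\tau(e^{i\omega t}e^{-t\Lambda})|\le C|h||\xi|\,t\,e^{-2\kappa|q|t}.$$
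Up to the factor $|h||c_k|$ and a power of $1+|k|$, the $k$th modes of the three expressions in (8) are thus bounded by $1$, $1$ and $|q|e^{-\kappa|q|t}$ respectively. The same holds for their derivatives in $t$ and $\theta$, and (5) applies.

The $\tau$-derivatives in (8) exist outside a countable set. By integration, the same bounds hold for increments in $\tau$.

### 2.4 Two-scale identities

Let $\sigma$ be the usual flux corrector [Sh]. It is defined by
$$g_{ij}=A_{ij}+A_{il}\partial_l\chi_j-\hat A_{ij},\qquad \sigma_{lij}=\Delta^{-1}(\partial_lg_{ij}-\partial_ig_{lj}).$$
It satisfies $\partial_l\sigma_{lij}=g_{ij}$ and $\sigma_{lij}=-\sigma_{ilj}$. Put
$$Tv=v+\chi_jD_jv,\qquad b_{ilj}=A_{il}\chi_j-\sigma_{lij}.$$
For every smooth $v$, the product rule gives
$$A_{ij}D_jTv=\hat A_{ij}D_jv+D_l(\sigma_{lij}D_jv)+b_{ilj}D_lD_jv. \tag{9}$$
Applying $-D_i$ and using antisymmetry, we obtain the operator identity
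$$\mathcal LT=\hat{\mathcal L}-D_i\,b_{ilj}D_lD_j. \tag{10}$$
Write (10) for $\tilde A$ and take formal adjoints. This gives $\tilde T^*\mathcal L=\hat{\mathcal L}+D_lD_j\tilde b_{ilj}^TD_i$. Consequently
$$\mathcal Lu=0\quad\Longrightarrow\quad\hat{\mathcal L}u=-D_lD_j\big(\tilde b_{ilj}^TD_iu\big). \tag{11}$$

## 3. A far-field decomposition uniform in the normal

**Proposition 5.** There is a linear map $\Gamma_n:\mathcal S\to\mathcal S$, continuous with bounds independent of $n$, such that
$$\Psi_f=T\hat\Psi_{\Gamma_nf}+R,\qquad R\in[\mathcal B],\qquad (1+t)DR\in[\mathcal B].$$

*Proof.* **Step 1: construction.** Let $u=\Psi_f$ and $W_{lj}=\tilde b_{ilj}^TD_iu$. By Lemma 4, $W\in[L^2]$. Extend $W$ to $t<0$ by a fixed Seeley extension [Se]. We choose it to be bounded in all Sobolev norms, to use only the values on $0\le t\le1$, and to vanish for $t\le-1$.

On $e^{i\nu t+i\xi\cdot\theta}$, the operator $D$ acts as $i\zeta$, where $\zeta=\xi-\nu n$. Define $w$ on $\mathbb R\times\mathbb T^d$ by applying to $W_{lj}$ the bounded Fourier multipliers
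$$M_{lj}(\zeta)=(\hat A_{pp'}\zeta_p\zeta_{p'})^{-1}\zeta_l\zeta_j$$
and summing over $l,j$. Then $w\in[L^2]$ and $\hat{\mathcal L}w=-D_lD_jW_{lj}$.

By (11), $v=u-w$ belongs to $\mathcal V$ and solves $\hat{\mathcal L}v=0$ in $Q$. Hence $v=\hat\Psi_c$, where
$$c=\Gamma_nf:=f-w(0).$$
The bounds on $\Gamma_n$ follow from the trace theorem. By (7),
$$R:=u-Tv=w-\chi_jD_jv\in[L^2]. \tag{12}$$

**Step 2: the gradient gains a factor $t$.** By (10), $\mathcal LR=D\cdot F$ with $F_i=b_{ilj}D_lD_jv$. By (7), $(1+t)F\in[\mathcal B]$.

Testing with $R$ times the square of a cutoff in $t$ gives Caccioppoli's inequality. The function $\partial^\alpha R$ solves an equation of the same form, whose flux contains $\partial^\alpha F$ and lower-order derivatives of $DR$. By induction, for $j\ge2$,
$$\|\partial^\alpha DR\|_{L^2(U_j)}\le C_\alpha\sum_{|\alpha'|\le|\alpha|}\Big(2^{-j}\|\partial^{\alpha'}R\|_{L^2(U_j^*)}+\|\partial^{\alpha'}F\|_{L^2(U_j^*)}\Big),$$
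where $U_j^*=U_{j-1}\cup U_j\cup U_{j+1}$ and all sets are restricted to $t>0$. Hence, for $Y=L^2$ or $Y=\mathcal B$,
$$R\in[Y]\quad\Longrightarrow\quad(1+t)DR\in[Y]. \tag{13}$$
By (12), (13) and (4), $DR\in[\mathcal B]$. Also $DTv\in[\mathcal B]$ by (7). Thus $Du\in[\mathcal B]$, and so $W\in[\mathcal B]$.

**Step 3: improving $w$.** Fix a mode $\xi=2\pi k$, so that $\zeta=q-(\nu-\omega)n$. If $q=0$, the multiplier is the constant $M(n)$.

If $q\ne0$, consider the rational function
$$x\mapsto M(q/|q|-xn)-M(n).$$
It vanishes at infinity. By ellipticity and compactness, its poles lie in a fixed compact subset of $\mathbb C\setminus\mathbb R$. Integration over fixed contours around this set bounds its inverse Fourier transform by $Ce^{-\kappa|t|}$, after decreasing $\kappa$ if necessary.

By scaling, the multiplier acts on the mode $k$ as $M(n)$ plus convolution in $t$ with a kernel bounded by $C|q|e^{-\kappa|q||t|}$. By (4) and (5), $w\in[\mathcal B]$. The formula in (12) now gives $R\in[\mathcal B]$, and (13) finishes the proof. ∎

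Let $|n|=1$ and $c=\Gamma_nf$. Since $\Psi_f-\hat\Psi_c\in[L^2]$, this difference tends to zero in $\mathcal S$ as $t\to\infty$. Dominated convergence in (6) then gives
$$\Psi_f(t,\theta)-\sum_{k\in\mathbb Z^d\cap\mathbb Rn}c_k\,e^{2\pi ik\cdot(\theta+tn)}\longrightarrow0\quad\text{in }\mathcal S. \tag{14}$$
In particular,
$$\mu_n(f;s)=\sum_{k\in\mathbb Z^d\cap\mathbb Rn}c_k\,e^{2\pi i(k\cdot n)s},\qquad \mu_n(f)=c_0. \tag{15}$$

## 4. Proof of Theorem 1

Write $N=N_n$ and $K=K_N$.

### Part (a)

We follow Moskow's depth-invariance argument. By uniqueness, $\Psi_f(t+\cdot)$ is the solution with datum $\Psi_f(t)$. Hence $B\Psi_f-a\partial_t\Psi_f=N\Psi_f$ at every depth, that is,
$$\partial_t\Psi_f=-K\Psi_f .$$
Since $\mathcal L=L+(B-B^\sharp)\partial_t-a\partial_t^2$, we obtain $L=(aK+B-B^\sharp)K$. This is (R).

The family $\Psi_f(t)$ is bounded in $\mathcal S$, and
$$(z+K)\int_0^\infty e^{-zt}\Psi_f\,dt=f\qquad(z>0).$$
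So $z+K$ is onto.

Finally, $N$ is bounded from $H^{r+1/2}$ to $H^{r-1/2}$, uniformly in $n$, for integers $r\ge0$. This follows from Lemma 4, with (3) for $r=0$ and the trace theorem for $r\ge1$. Duality with $\tilde N$ and interpolation give all real exponents.

### Part (b)

Let $X$ be an accretive solution of (R).

**Step 1: if $z+K_X$ is onto for some $z>0$, then $X=N$.** We use the Cayley transform, or midpoint rule, which also underlies the doubling algorithm in [M].

For a sequence $(\phi^p)_{p\ge0}$ in $\mathcal S$, put
$$(\mathsf D\phi)^p=\tfrac12\nabla(\phi^p+\phi^{p+1})-\tfrac z2\,n\,(\phi^{p+1}-\phi^p).$$
Given $f$, set $u^0=f$. Successively choose $w^p$ with $(z+K_X)w^p=zu^p$, and put $u^{p+1}=2w^p-u^p$. Then
$$w^p=\tfrac12(u^p+u^{p+1}),\qquad K_Xw^p=-\tfrac z2(u^{p+1}-u^p),\qquad (\mathsf Du)^p=\nabla w^p+nK_Xw^p .$$
Equation (R) says that $L+B^\sharp K_X=XK_X$. Hence, for all $\phi,\psi,w\in\mathcal S$,
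$$\langle\nabla\phi-n\psi,\,A(\nabla w+nK_Xw)\rangle=\langle\phi,XK_Xw\rangle-\langle\psi,Xw\rangle .$$
It follows that, for every sequence $\phi$,
$$\langle(\mathsf D\phi)^p,A(\mathsf Du)^p\rangle=\tfrac z2\big(\langle\phi^p,Xu^p\rangle-\langle\phi^{p+1},Xu^{p+1}\rangle\big).$$
Take $\phi=u$ and sum over $p$. Accretivity and ellipticity give $\mathsf Du\in\ell^2(L^2)$.

By (a), the same construction applies to $N$. Let $y$ be the difference of the two sequences. Then $y^0=0$ and $\mathsf Dy\in\ell^2(L^2)$. For finitely supported $\phi$,
$$\sum_p\langle(\mathsf D\phi)^p,A(\mathsf Dy)^p\rangle=\tfrac z2\langle\phi^0,(X-N)f\rangle. \tag{16}$$

We claim that $\mathsf Dy$ is a limit in $\ell^2(L^2)$ of sequences $\mathsf D\phi$, with $\phi$ finitely supported and $\phi^0=0$. Since $\mathsf D$ commutes with Fourier projections, it suffices to treat one mode $k$. With $\omega=2\pi k\cdot n$,
$$2\,n\cdot(\mathsf Dy)_k^p=(z+i\omega)y_k^p-(z-i\omega)y_k^{p+1}.$$
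Thus $|y_k^{p+1}|\le|y_k^p|+\frac2z|(\mathsf Dy)^p_k|$, and so $|y_k^p|=o(\sqrt p)$. Multiply $y_k^p$ by $\eta(\delta p)$. The commutator of this cutoff with $\mathsf D$ contributes a term of squared norm at most
$$C_k\,\delta^2\sum_{p\le1+1/\delta}|y_k^p|^2,$$
which tends to zero as $\delta\to0$. This proves the claim.

The claim, (16) and ellipticity give $\mathsf Dy=0$. Then (16), with $\phi^0$ arbitrary, gives $Xf=Nf$.

**Step 2: for $m=1$ the range condition is automatic.** We first show that $X$ is continuous. Suppose $f_j\to0$ in $\mathcal S$ and $Xf_j\to g$ in $L^2$. Accretivity at $\phi+\alpha f_j$ gives, in the limit, $\operatorname{Re}\langle\phi,X\phi+\alpha g\rangle\ge0$ for all $\phi\in\mathcal S$ and $\alpha\in\mathbb C$. Hence $g=0$. By the closed graph theorem, $\|Xf\|_0\le C\|f\|_r$ for some $r$.

Next, (R) gives the factorization
$$P(z):=(\partial_i-zn_i)A_{ij}(\partial_j-zn_j)=S_z\,(z+K_X),\qquad S_z=za-X+B^\sharp .$$
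If $z=i\nu$ with $\nu$ real and $\nu n\notin2\pi\mathbb Z^d$, then $-P(z)$ is coercive. By the analytic Fredholm theorem and elliptic regularity, $P(z)$ is bijective on $\mathcal S$ outside a closed discrete set $\Sigma\subset\mathbb C$. Its inverse is holomorphic there on each Sobolev space.

For $f\in\mathcal S$, the function
$$\Theta(z)=(z+K_X)P(z)^{-1}S_zf-f\in\mathcal S$$
is therefore holomorphic from $\mathbb C\setminus\Sigma$ to $L^2$. It satisfies $S_z\Theta(z)=0$.

Since $m=1$, integration by parts gives $|\operatorname{Re}\langle\phi,B^\sharp\phi\rangle|\le C\|\phi\|_0^2$. So for real $z<0$,
$$\operatorname{Re}\langle\phi,S_z\phi\rangle\le(\lambda z+C)\|\phi\|_0^2 .$$
Thus $S_z$ is injective for all sufficiently negative $z$, and $\Theta$ vanishes at such $z\notin\Sigma$. The set $\mathbb C\setminus\Sigma$ is connected, so $\Theta\equiv0$. Hence $z+K_X$ is onto for every $z\notin\Sigma$, and Step 1 applies.

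### Part (c)

Suppose $\rho$ satisfies the two conditions. Then $\int\rho^T\Psi_f(t)$ is independent of $t$. By (14), the Cesàro means of $\Psi_f(t)$ converge in $\mathcal S$ to the constant $\mu_n(f)$. Hence $\int\rho^Tf=\mu_n(f)$ for all $f$. This proves uniqueness and the representation formula.

For existence we use the formula known from [P, AKMP, M]:
$$\rho_n=\big(a^T+\tilde B\tilde\chi_n-\tilde N_n\tilde\chi_n\big)(\hat a_n^T)^{-1}. \tag{17}$$
Both $N$ and $\tilde N$ annihilate constants, so their values have mean zero. The definition of $\hat A$ then gives $\int\rho_n=\mathrm{Id}$.

The formal adjoint of $\tilde N-\tilde B$ is $N-B^\sharp$. For a constant vector $e$, equation (R) therefore gives
$$\langle\rho_n\hat a_n^Te,Kf\rangle=\langle e,(N-B)f\rangle-\langle\tilde\chi_ne,Lf\rangle=-\langle ne+\nabla\tilde\chi_ne,\,A\nabla f\rangle .$$
The last expression vanishes by the cell equation for $\tilde\chi$. ∎

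## 5. Proof of Theorem 2

Fix $n$ and $h$. Take $c=\Gamma_nf$ and $R$ from Proposition 5 at the normal $n$, and keep them fixed. Let $n_\tau$, $D^\tau$ and $v_\tau$ be as in §2.3. Let $T^\tau$ and $\mathcal L^\tau$ be the operators belonging to $n_\tau$. Define
$$u_\tau=T^\tau v_\tau+R_\tau,\qquad R_\tau=R+\eta(t)\,\big(T^0v_0-T^\tau v_\tau\big)\big|_{t=0}.$$
Then $u_0=\Psi_f^n$, and $u_\tau(0)=f$ for every $\tau$. Define $\tilde c=\tilde\Gamma_ng$, $\tilde v_\tau$ and $\tilde u_\tau$ in the same way from $\tilde A$ and $g$. Below, $O(\cdot)$ includes a factor $\|f\|_r\|g\|_r$ for some fixed $r$.

Call a family $y_\tau$ *tame* if it is Lipschitz in $\tau$, with
$$y_\tau\in[L^1],\qquad \partial_\tau y_\tau\in|h|[L^\infty].$$
Tameness is preserved by $\partial_t$, by $D^\tau$, and by multiplication by smooth functions of $\theta$. If $y_\tau$ and $\tilde y_\tau$ are tame, then $\int_0^\infty\langle\tilde y_\tau,y_\tau\rangle\,dt$ is Lipschitz in $\tau$ with constant $O(|h|)$. By Fubini's theorem, it may be differentiated under the integral for almost every $\tau$.

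By (7), (8) and Proposition 5,
$$D^\tau v_\tau,\quad u_\tau-v_\tau,\quad D^\tau u_\tau\quad\text{are tame},\qquad u_\tau\in[L^\infty],\qquad \frac{\partial_\tau u_\tau}{1+t}\in|h|[L^\infty]. \tag{18}$$

**Step 1: the residual, and part (a).** By (9),
$$A_{ij}D_j^\tau u_\tau=\hat A_{ij}D_j^\tau v_\tau+D_l^\tau(\sigma_{lij}D_j^\tau v_\tau)+Z_{\tau,i}, \tag{19}$$
where
$$Z_{\tau,i}=A_{ij}D_j^\tau R_\tau+b_{ilj}D_l^\tau D_j^\tau v_\tau .$$
We have $D^\tau R-D^0R=-\tau h\,\partial_tR$ and $R_\tau-R\in|h|[\mathcal B]$. So Proposition 5, (7) and (8) give
$$(1+t)Z_0\in[\mathcal B],\qquad Z_\tau-Z_0\in|h|[\mathcal B]. \tag{20}$$

Applying $-D_i^\tau$ to (19) gives $\mathcal L^\tau u_\tau=-D^\tau\cdot Z_\tau$. At $\tau=0$ this says $D^0\cdot Z_0=0$. Hence
$$\mathcal L^\tau u_\tau=-D^\tau\cdot(Z_\tau-Z_0)+\tau\,h\cdot\partial_tZ_0. \tag{21}$$

The error $e=\Psi_f^{n+h}-u_1$ vanishes at $t=0$. By (20), (21) and Lemma 4,
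$$D^1e\in|h|[L^2]. \tag{22}$$
Now
$$(N_{n+h}-N_n)f=\big[(n+h)\cdot AD^1(u_1+e)-n\cdot AD^0u_0\big]_{t=0}.$$
Part (a) follows from (18) and (22).

**Step 2: reduction to the trial functions.** Put
$$J(\tau)=\mathcal E_{n_\tau}(\tilde u_\tau,u_\tau),\qquad \hat J(\tau)=\hat{\mathcal E}_{n_\tau}(\tilde v_\tau,v_\tau)=\langle\tilde c,\hat N_{n_\tau}c\rangle .$$
Then $J(0)=\langle g,N_nf\rangle$. In $J(1)$, write $u_1=\Psi_f^{n+h}-e$ and $\tilde u_1=\tilde\Psi_g^{n+h}-\tilde e$. The cross terms vanish by (3) and its adjoint version. So (22) gives
$$J(1)=\langle g,N_{n+h}f\rangle+\mathcal E_{n+h}(\tilde e,e)=\langle g,N_{n+h}f\rangle+O(|h|^2).$$
It therefore suffices to prove that, for almost every $\tau$,
$$(J-\hat J)'(\tau)=h\cdot\ell_n(g,f)+O(|h|^2). \tag{23}$$

**Step 3: differentiation.** We have
$$\partial_\tau(D^\tau u_\tau)=D^\tau\partial_\tau u_\tau-h\,\partial_tu_\tau,$$
and the same formula holds for $\tilde u_\tau$. We show that the first term on the right contributes only $O(|h|^2)$ to $J'$.

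Let $\phi=\partial_\tau\tilde u_\tau$. Then $\phi(0)=0$, and both $\phi/(1+t)$ and $D^\tau\phi$ belong to $|h|[L^\infty]$. Test (21) with $\eta(\delta t)\phi$ and let $\delta\to0$. In the terms containing $\eta'$, the factor $\delta\eta'(\delta t)\phi$ is bounded and is supported where $t$ is comparable to $1/\delta$. These terms tend to zero, because $D^\tau u_\tau$ and $Z_\tau-Z_0$ are integrable in $t$. By (20),
$$\mathcal E_{n_\tau}(\phi,u_\tau)=\int_0^\infty\Big(\langle D^\tau\phi,Z_\tau-Z_0\rangle+\tau\langle\phi,h\cdot\partial_tZ_0\rangle\Big)dt=O(|h|^2).$$

Likewise $\mathcal E_{n_\tau}(\tilde u_\tau,\partial_\tau u_\tau)=O(|h|^2)$. The corresponding terms of $\hat J'$ vanish, since $v_\tau$ and $\tilde v_\tau$ are exact solutions with fixed boundary values. Hence
$$(J-\hat J)'(\tau)=-h\cdot\Big(I(\tau)+\overline{\tilde I(\tau)}\Big)+O(|h|^2),$$
where
$$I_i(\tau)=\int_0^\infty\Big(\langle\partial_t\tilde u_\tau,A_{ij}D_j^\tau u_\tau\rangle-\langle\partial_t\tilde v_\tau,\hat A_{ij}D_j^\tau v_\tau\rangle\Big)dt .$$
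The vector $\tilde I$ is obtained by exchanging $(A,f)$ with $(\tilde A,g)$.

**Step 4: $I(\tau)=I(0)+O(|h|)$.** Insert (19), and integrate the term containing $\sigma$ by parts:
$$\begin{aligned}I_i(\tau)={}&\int_0^\infty\langle\partial_t(\tilde u_\tau-\tilde v_\tau),A_{ij}D_j^\tau u_\tau\rangle\,dt-\int_0^\infty\langle\partial_tD_l^\tau\tilde v_\tau,\sigma_{lij}D_j^\tau v_\tau\rangle\,dt\\&+\langle\partial_t\tilde v_\tau,(n_\tau)_l\,\sigma_{lij}D_j^\tau v_\tau\rangle\big|_{t=0}+\int_0^\infty\langle\partial_t\tilde v_\tau,Z_{\tau,i}\rangle\,dt .\end{aligned}$$
The first two terms pair tame families, so they vary by $O(|h|)$. The boundary term varies by $O(|h|)$ by (7) and (8). The increment of the last term is
$$\int_0^\infty\langle\partial_t\tilde v_\tau,Z_{\tau,i}-Z_{0,i}\rangle\,dt+\int_0^\infty\Big\langle\frac{\partial_t(\tilde v_\tau-\tilde v_0)}{1+t},\,(1+t)Z_{0,i}\Big\rangle dt .$$
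This is $O(|h|)$ by (7), (8) and (20).

The same argument applies to $\tilde I$. This proves (23) with $\ell_n=-I(0)-\overline{\tilde I(0)}$, which is $O(1)$ and does not depend on $h$. ∎

## 6. Proof of Theorem 3

### Part (a)

Apply Theorem 2(a), for $\tilde A$, to formula (17).

### Part (b)

By (17),
$$\mu_n(f)=\hat a_n^{-1}\Big(\int(a_n^T+\tilde B\tilde\chi_n)^Tf-\int\tilde\chi_n^T\,N_nf\Big). \tag{24}$$
The first integral is a polynomial in $n$, and $\tilde\chi_n$ is linear in $n$. So it suffices to prove the assertions for $\Phi(n)=\langle g,N_nf\rangle$, with $f,g\in\mathcal S$ fixed. By homogeneity we may work on the annulus $\frac12<|n|<2$.

Formula (1) reads
$$\Phi(n+h)-\Phi(n)=\sum_k\overline{\tilde c_k}\cdot(\hat N_{n+h}-\hat N_n)(2\pi k)\,c_k+h\cdot\ell_n+O(|h|^2). \tag{25}$$
The coefficients $c_k$ and $\tilde c_k$ depend on $n$ but not on $h$. They decay faster than any power of $|k|$, uniformly in $n$.

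*First derivatives.* Let $|n|=1$. The $k$th term of (25) is bounded by $C|h||k||c_k||\tilde c_k|$. If $k\notin\mathbb Rn$, it is smooth near $h=0$. By dominated convergence, the sum of these terms is differentiable at $h=0$.

If $2\pi k=\omega n$, then $\hat N_n(\omega n)=0$, and
$$\hat N_{n+h}(\omega n)=\hat N_{n+h}(-\omega h)=\hat N_n(-\omega h)+O(|\omega||h|^2).$$
Therefore
$$\Phi(n+h)=\Phi(n)+(\text{linear in }h)+\sum_{k\in\mathbb Z^d\cap\mathbb Rn}\overline{\tilde c_k}\cdot\hat N_n\big(-2\pi(k\cdot n)h\big)\,c_k+o(|h|).$$
The sum is positively homogeneous of degree one in $h$, and it vanishes if $n$ is irrational. This proves both statements about first derivatives.

*Second derivatives.* Let $\Delta_h^2\Phi(n)=\Phi(n+h)+\Phi(n-h)-2\Phi(n)$. Adding (25) for $h$ and $-h$ gives
$$|\Delta_h^2\Phi(n)|\le C|h|^2+C\sum_{k\ne0}|k|^{-d-2}\,|\Delta_h^2\hat N_n(2\pi k)|, \tag{26}$$
where all differences are taken in $n$.

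Fix $\xi\ne0$ and put $\varrho=\operatorname{dist}(n,\mathbb R\xi)$. Then $|q|$ is comparable to $|\xi|\varrho$. The function $n\mapsto\hat N_n(\xi)$ has Lipschitz constant $C|\xi|$. By homogeneity in $q$, its second derivatives are bounded by $C|\xi|/\varrho$. Using the first bound when $\varrho\le2|h|$ and the second otherwise, we get
$$|\Delta_h^2\hat N_n(\xi)|\le C|\xi||h|^2/\varrho .$$
If $d\ge3$ and $1<p<d-1$, then $1/\varrho$ is bounded in $L^p$ of the annulus, uniformly in $\xi$. So (26) gives $\|\Delta_h^2\Phi\|_{L^p}\le C|h|^2$.

If $d=2$, then $q=(\xi\cdot n^\perp)n^\perp/|n|^2$. On each side of the line $\mathbb R\xi$, the symbol $\hat N_n(\xi)$ is thus $\xi\cdot n^\perp$ times a smooth function of $n$ alone. Hence
$$|\Delta_h^2\hat N_n(\xi)|\le C|\xi|\big(|h|^2+|h|\,\mathbf 1_{\{\varrho\le|h|\}}\big),$$
and (26) gives $\|\Delta_h^2\Phi\|_{L^1}\le C|h|^2$.

Now let $h\to0$ along a fixed direction. The second derivative of $\Phi$ in that direction lies in $L^p$ if $d\ge3$, and is a finite measure if $d=2$. Polarization gives the mixed derivatives.

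### Part (c)

Here the objects with and without a tilde coincide. Solving the quadratic equation for $\Lambda$ gives $\hat N_n(\xi)=\gamma(n,\xi)$. By (24),
$$\hat a_n\beta(n)=(\text{a polynomial in }n)+\langle\chi_n,N_n\chi_n\rangle .$$
By Theorem 2(a),
$$\langle\chi_{n+h},N_{n+h}\chi_{n+h}\rangle=\langle\chi_n,N_{n+h}\chi_n\rangle+2\langle\chi_h,N_n\chi_n\rangle+O(|h|^2).$$
Apply (1) with $f=g=-\chi_n$, and put $c=\Gamma_n(-\chi_n)$. Uniformly for unit vectors $n$ and $n+h$ with $|h|\le\frac14$, we obtain
$$\beta(n+h)=\beta(n)+p_n\cdot h+\frac{2\pi}{\hat a_n}\sum_k|c_k|^2\big(\gamma(n+h,k)-\gamma(n,k)\big)+O(|h|^2), \tag{27}$$
with $p_n$ bounded.

Each $\gamma(\cdot,k)$ is a seminorm. So the sum in (27) is a convex function of $h$ that vanishes at $h=0$, with Lipschitz constant bounded uniformly in $n$. Consequently
$$\beta(n+h)\ge\beta(n)+p_n'\cdot h-C|h|^2$$
with $p_n'$ bounded. Add this inequality for the two points at angles $\pm\vartheta$ from $n$ on a great circle. The two increments $h$ sum to $O(\vartheta^2)$, so the second difference of $\beta$ is at least $-C\vartheta^2$. This proves semiconvexity.

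Now let $n$ be rational. As in (b), the terms of (27) with $k\notin\mathbb Rn$ sum to a function differentiable at $h=0$. For $k\in\mathbb Rn$, (15) gives $c_k=\beta_k$, and
$$\gamma(n,k)=0,\qquad \gamma(n+h,k)=|k|\,\gamma(n,h).$$
This proves (2). The function $\gamma(n,\cdot)$ is even and is positive on nonzero vectors orthogonal to $n$. So $\beta$ is differentiable at $n$ exactly when $\beta_k=0$ for all $k\ne0$.

Finally, suppose $\beta\in W^{2,d-1}$ near $n$. In a chart centred at $n$, put $\beta^\delta(x)=(\beta(\delta x)-\beta(0))/\delta$. The chart has dimension $d-1$, so
$$\|\nabla^2\beta^\delta\|_{L^{d-1}(|x|<1)}=\|\nabla^2\beta\|_{L^{d-1}(|x|<\delta)}\longrightarrow0\qquad(\delta\to0).$$
By (2), $\beta^\delta$ converges uniformly, and its limit must therefore be linear. Hence $\beta$ is differentiable at $n$.

### Part (d)

Fix $k\in\mathbb Z^d\setminus\{0\}$ and $n=k/|k|$. We first show that $\beta_k=(\Gamma_n(-\chi_n))_k$ is real analytic in $\epsilon\in(-1,1)$.

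Neumann series about any $\epsilon_0\in(-1,1)$ show that $\chi$ is analytic with values in every Sobolev space. Hence so are $\sigma$ and $b$, and $\hat A$ is analytic. Similarly, $D\Psi_{\chi_n}$ is analytic with values in every $H^r(Q)$: iterate Lemma 4 at $\epsilon_0$ with $F=(\epsilon-\epsilon_0)\varphi\,Du$. The multiplier $M$ of Proposition 5 is analytic with values in $L^\infty$. Therefore $\Gamma_n(-\chi_n)=-\chi_n-w(0)$ is analytic.

As $\epsilon\to0$, the functions $\chi$, $b$ and $D\Psi_{\chi_n}$ are all $O(\epsilon)$, so $w=O(\epsilon^2)$. The cell equation gives $\Delta\chi_n=-\epsilon\,\partial_n\varphi+O(\epsilon^2)$. Hence
$$\beta_k=\frac{\epsilon\,\varphi_k}{2\pi i|k|}+O(\epsilon^2).$$
Since $\varphi_k\ne0$, the zeros of $\beta_k$ in $(-1,1)$ are isolated. Remove these zeros for all $k$, which is a countable set in total. For every remaining $\epsilon$, part (c) shows that $\beta$ has a kink at every rational normal. ∎

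**Example.** Let $A_{ij}=\alpha(y_1)\delta_{ij}$ with $\alpha$ nonconstant. Then $\chi_1$ is a nonconstant function of $y_1$ alone, so $\beta(e_1;s)=-\chi_1(s)$. By (2), every such laminate has a kink at $e_1$, whose size is explicit in the Fourier coefficients of $\chi_1$.
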